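\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bid}{\underline{S}}
\newcommand{\ask}{\overline{S}}

\title[Consistent Local Martingale Systems]{The Existence of Consistent Local Martingale Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a market with continuous bid and ask prices admits no arbitrage of the first kind if and only if, once independent Brownian noise is added to the filtration, the spread contains a frictionless price process with the same property. The number of stocks is arbitrary, the spreads may vanish, and no robustness is assumed. For general solvency cones such a process need not exist, and the equivalent condition is the existence of a consistent price system under a dominating measure.
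\end{abstract}

\maketitle

\section{Introduction}

In a frictionless market, the condition that makes portfolio optimization meaningful is \emph{no arbitrage of the first kind} (NA1). It is weaker than the condition \emph{no free lunch with vanishing risk} of Delbaen and Schachermayer \cite{DS94}, and its dual description is complete. It is equivalent to the existence of a supermartingale density \cite{KK07}, and to the existence of a local martingale density \cite{Kar12,TS14}. Imkeller and Perkowski \cite{IP15} showed that for locally bounded semimartingales it is also equivalent to the existence of a dominating local martingale measure. They expected the equivalence between (NA1) and the existence of dual variables to extend to markets with transaction costs \cite[Remark~2.4]{IP15}.

The theory of transaction costs is guided by a principle of Jouini and Kallal \cite{JK95}: a market with a bid-ask spread should be free of arbitrage exactly when some frictionless price process inside the spread is free of arbitrage. This is true on finite probability spaces \cite{KS01}, but Schachermayer \cite{Sch04} showed that it fails in general. The fundamental theorems in continuous time therefore strengthen the hypothesis, by requiring it for all smaller costs \cite{GRS10}, in a robust form \cite{GLR12}, or in a strict form \cite{Kuh25}. Bayraktar and Yu \cite{BY18} stated a robust version for (NA1), but later withdrew its existence part \cite{BYerr}.

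Here we prove that for (NA1) and continuous prices the principle holds without any such strengthening, and for any number of stocks. The frictionless price process has to be allowed to use additional randomness.

Let us describe the setting. The space $(\Omega,\F,(\F_t)_{t\ge0},P)$ satisfies the usual conditions, $\F=\F_\infty$, and $\F_0$ is trivial. There are a bank account and $d$ stocks. The quotes at time $t$ are described by a nonempty compact convex set $\Gamma_t\subseteq\R^d_+$. The process $\Gamma$ is adapted and c\`adl\`ag for the Hausdorff distance. We speak of a \emph{bid-ask market} if
\begin{equation}\label{eq:box}
 \Gamma_t=\prod_{i=1}^d[\bid^i_t,\ask^i_t],\qquad 0\le \bid^i\le\ask^i .
\end{equation}
General sets $\Gamma_t$ cover direct exchanges between the assets, as in \cite{KS01,Sch04}. A finite horizon is included by keeping $\Gamma$ constant after it.

A position is a vector $v=(v^0,\dots,v^d)$, and $e_0=(1,0,\dots,0)$ is one unit of cash. The cone of solvent positions and its dual cone are
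\[
 K_t=\{v: v\cdot(1,p)\ge0\text{ for all }p\in\Gamma_t\},\qquad G_t=\{c\,(1,p):c\ge0,\ p\in\Gamma_t\}.
\]
Note that $\R^{1+d}_+\subseteq K_t$. A \emph{simple portfolio} is a finite sum $V=\sum_j\xi_j1_{[\tau_j,\infty)}$, where the $\tau_j$ are finite stopping times and $\xi_j\in L^\infty(\F_{\tau_j};\R^{1+d})$. It is \emph{admissible from time $r$} if
\[
 V_t\in K_t\quad\text{for all }t\ge r,\qquad V_{t-}-V_t\in K_t\quad\text{for all }t>r .
\]
So it is always solvent, and it is self-financing with free disposal. Let $\C$ be the set of all $g\in L^0_+$ for which there is a $V$, admissible from time $0$, with
\[
 e_0-V_0\in K_0,\qquad V_\infty=V^0_\infty e_0,\qquad g\le V^0_\infty .
\]
These are the claims that can be covered from one unit of cash. The set $\C$ is convex and contains $1$. We write $\overline\C$ for its closure in probability, and
\[
 \D=\{Y\in L^0_+:E(Yg)\le1\text{ for all }g\in\C\}.
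\]

\begin{defn}
The market satisfies \emph{(NA1)} if $\C$ is bounded in probability. A semimartingale $M$ satisfies \emph{frictionless (NA1)} if the terminal values of the nonnegative convergent processes $1+\int H\,dM$ are bounded in probability, where $H$ runs through all $M$-integrable predictable processes.
\end{defn}

\begin{defn}
Let $Z$ be a c\`adl\`ag adapted process with $Z_t\in G_t$ for all $t$, with $Z^0_0=1$, and with $Z^0_\infty=\lim_{t\to\infty}Z^0_t>0$. It is a \emph{supermartingale density} if $V\cdot Z$ is a supermartingale on $[r,\infty)$ whenever $V$ is admissible from time $r$. It is a \emph{consistent local martingale system} if it is a local martingale. In both cases we call $M=(Z^1,\dots,Z^d)/Z^0$ its \emph{price}.
\end{defn}

Our first result confirms the expectation of \cite{IP15}, and allows arbitrary jumps.

\begin{thm}\label{thm:density}
The market satisfies (NA1) if and only if it has a supermartingale density. In that case $\Gamma$ contains a semimartingale, and for every strictly positive $Y\in\D$ there is a supermartingale density with $Z^0_\infty\ge Y$.
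\end{thm}

For the second result let $\overline\Omega=\Omega\times(0,\infty]\times\R^d$, with coordinates $(\omega,T,x)$. We equip it with the right-continuous filtration generated by $(\F_t)$ and by the process $1_{\{T\le t\}}(T,x)$, and with the measure $\overline P=P\otimes\delta_{(\infty,0)}$. A \emph{dominating consistent price system} is a pair $(Q,\overline M)$ with the following properties:
\begin{enumerate}
\item $Q\gg\overline P$ is a probability measure whose marginal on $\Omega$ is absolutely continuous with respect to $P$;
\item $\overline M$ is a c\`adl\`ag $Q$-martingale, stopped at $T$, with $\overline M_t\in\Gamma_t$ for all finite $t\le T$.
\end{enumerate}

\begin{thm}\label{thm:dominating}
Let $\Gamma$ be continuous. Then (NA1) holds if and only if there is a dominating consistent price system.
\end{thm}

The next theorem is our main result. By the \emph{Wiener extension} we mean the product of $(\Omega,\F,(\F_t),P)$ with the canonical space of a $2^d$-dimensional Brownian motion, with the usual augmentation of the product filtration.

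\begin{thm}\label{thm:main}
For a bid-ask market with continuous $\bid$ and $\ask$, the following are equivalent.
\begin{enumerate}
\item[(i)] The market satisfies (NA1).
\item[(ii)] On the Wiener extension there is a consistent local martingale system.
\item[(iii)] On some enlargement of the filtered probability space there is a semimartingale $M$ with $\bid\le M\le\ask$ that satisfies frictionless (NA1).
\end{enumerate}
Moreover, for every supermartingale density $Z$ and every $\varepsilon>0$, there is a consistent local martingale system $\hat Z$ on the Wiener extension with $\hat Z_0=Z_0$ and $\hat Z^0\ge e^{-\varepsilon}Z^0$.
\end{thm}

The last assertion shows that these frictionless markets determine all superhedging prices and all maximal expected utilities. Let $\mathcal Z$ be the set of consistent local martingale systems on the Wiener extension, and let $\mathcal M$ be the set of their prices. Let $U:(0,\infty)\to\R$ be strictly increasing, strictly concave and continuously differentiable, with $U'(0+)=\infty$ and $U'(\infty)=0$. Set $u(x)=\sup_{g\in\C}E(U(xg))$. For $M\in\mathcal M$, let $u^M(x)$ be the supremum of $E(U(X_\infty))$ over all nonnegative $X=x+\int H\,dM$. As usual, an expectation is $-\infty$ if the negative part is not integrable.

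\begin{cor}\label{cor:duality}
In a continuous bid-ask market with (NA1), we have for all $f\in L^0_+(\F)$ and all $x>0$
\[
 \inf\{c>0:f\in c\,\overline\C\}=\sup_{Z\in\mathcal Z}E(Z^0_\infty f),\qquad u(x)=\inf_{M\in\mathcal M}u^M(x).
\]
\end{cor}

We show by examples that Theorem \ref{thm:main} becomes false if we omit the extension, the product form \eqref{eq:box}, or the continuity. Two questions are not settled here. One is whether Theorem \ref{thm:main} has a version with jumps for a larger class of strategies. The other is whether it holds for all markets given by bid-ask matrices, for which we only obtain Theorems \ref{thm:density} and \ref{thm:dominating}.

\subsection{Structure of the paper}
Section \ref{sec:motivation} contains the examples. Section \ref{sec:densities} proves Theorem \ref{thm:density} and describes the drift of a supermartingale density. Section \ref{sec:dominating} proves Theorem \ref{thm:dominating}. In Section \ref{sec:local} we remove the drift, which gives Theorem \ref{thm:main} and Corollary \ref{cor:duality}. Section \ref{sec:enlargement} applies the results to filtration enlargements.

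\subsection{Relevant literature}
The closest positive result is due to K\"uhn and Molitor \cite[Theorem~2.7]{KM22}. For one stock with c\`adl\`ag prices they show that (NA1), even for long-only strategies, yields a semimartingale between bid and ask. They do not show that this semimartingale is viable. K\"uhn \cite{Kuh25} obtains consistent price systems for one stock from a strict no-arbitrage condition. He allows jumps and vanishing spreads, under an assumption on the zeros of the spread that excludes, for example, the modulus of a Brownian motion. Grigoriev \cite{Gri05} showed that no robustness is needed for one stock in finite discrete time.

Consistent local martingale systems are the dual objects of \cite{BY18}, which treats one stock with a strictly positive spread on a finite horizon. The erratum \cite{BYerr} leaves open which condition guarantees their existence. For continuous prices, Example \ref{ex:positive} and Remark \ref{rmk:one} show that no condition is needed as soon as the filtration carries a Brownian motion.

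The idea of a least favourable frictionless market goes back to Cvitani\'c and Karatzas \cite{CK96}. Supermartingale densities under transaction costs are the dual variables in \cite{CS16a,CSY17}. There, local consistent price systems are assumed to exist for all smaller costs. Corollary \ref{cor:duality} needs no such assumption. We do not claim that its infimum is attained; see \cite{CSY17} for the failure of shadow prices.

Several of our tools come from the frictionless theory, where Theorem \ref{thm:density} corresponds to \cite{Rok10} and \cite[Theorem~1.3]{IP15}. Regular parts of finitely additive measures were used as supermartingale densities in \cite{KZ03}, and were related to (NA1) in \cite{Kar10}. Reading the drift of a supermartingale as killing is the idea of F\"ollmer's measure \cite{Fol72}, on which \cite{IP15} and \cite{BBKN17} are built. The local martingales that we drive to zero in Section \ref{sec:local} are the suicide strategies of \cite{HP81}. Related ways of obtaining supermartingales from martingales or local martingales appear in \cite{FP11,CS16b}. What is new here is that the replacement can be carried out inside a moving and possibly degenerate spread. Numbered statements of \cite{IP15} refer to the arXiv preprint.

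\section{Motivation}\label{sec:motivation}

The examples use the following criterion, which is part of Lemma \ref{lem:drift}. If $\Gamma$ is continuous, then a $G$-valued process $Z=Z_0-A$ with $Z_0^0=1$ and $Z^0_\infty>0$ is a supermartingale density as soon as $A$ is predictable and of finite variation, with $dA_t\in G_t$.

\subsection*{Positive spreads}

\begin{ex}\label{ex:positive}
Consider a continuous bid-ask market on a finite horizon in which all spreads $w^i=\ask^i-\bid^i$ are strictly positive. Let $S$ be the vector of mid prices. Set $\tau_0=0$ and
\[
 \tau_{n+1}=\inf\{t\ge\tau_n:|S^i_t-S^i_{\tau_n}|\ge w^i_t/4\text{ for some }i\}.
\]
These times are predictable, and only finitely many of them are finite. Define $Z=2^{-n}(1,S_{\tau_n})$ on $[\tau_n,\tau_{n+1})$. At time $\tau_{n+1}$ this process decreases by $2^{-n-1}(1,2S_{\tau_n}-S_{\tau_{n+1}})\in G_{\tau_{n+1}}$. So $Z$ is a supermartingale density, and (NA1) holds.
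\end{ex}

For such markets, Theorem \ref{thm:main} says that a viable frictionless price always exists, and Corollary \ref{cor:duality} holds with no assumption at all. Halving the spreads first gives a price that stays away from bid and ask. The condition (NA1) becomes restrictive when some spreads can vanish, or when the horizon is infinite.

\subsection*{The extension}

\begin{ex}
Let $\Omega$ be a single point, let $\bid_t=1+2(t\wedge1)$, and let $\ask=\bid+1$. By Example \ref{ex:positive}, (NA1) holds. Every local martingale on $\Omega$ is constant, and no constant lies in both $[1,2]$ and $[3,4]$. So there is no consistent local martingale system on $\Omega$ itself.
\end{ex}

\subsection*{General solvency cones}

Without frictions, a dominating measure carries the same information as a local martingale density. The next example shows that with frictions it is a strictly more general object.

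\begin{ex}
Let $w:[0,1]\to[0,1]$ be a deterministic continuous function of infinite variation on every interval. For $t\le1$ set
\[
 S_t=\Big(2+t,\ 2+\int_0^tw_s\,ds\Big),\qquad \Gamma_t=\{S_t+a(1,w_t):|a|\le1\},
\]
and keep everything constant after time $1$. The process $Z_t=e^{-t}(1,S_t)$ satisfies $-dZ_t=e^{-t}(1,S_t-(1,w_t))\,dt\in G_t$. Hence (NA1) holds, and there is a dominating consistent price system.

Now let $M=S+a\,(1,w)$ be a semimartingale in $\Gamma$, on any enlargement. Then $a$ and $aw$ are semimartingales. Suppose that $a$ does not vanish on $[0,1)$. By right-continuity there are $\delta>0$, an interval $I$, and an event of positive probability on which $|a|\ge\delta$ throughout $I$. After conditioning on this event, $w=(aw)/a$ is a semimartingale on $I$. But a deterministic semimartingale has finite variation. So $M=S$ on $[0,1)$, and frictionless (NA1) fails.
\end{ex}

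\subsection*{Jumps}

\begin{ex}\label{ex:jumps}
Let the law of $\tau$ be continuous, have support $[0,1]$, and be carried by a Borel set $N$ of Lebesgue measure zero. Let $\eta$ be an independent random sign. Consider the frictionless market
\[
 S_t=2+t\wedge\tau+\eta1_{\{\tau\le t\}}
\]
in its own filtration. Up to time $\tau$, the number of shares in a simple portfolio is a deterministic step function $\varphi$. The wealth before $\tau$ is at most $y(t)=1+\int_0^t\varphi(s)\,ds$. Solvency at time $\tau$ forces $|\varphi|\le y$ on a dense set, and hence outside a finite set. Therefore $y\le e$ on $[0,1]$, every element of $\C$ is at most $2e$, and (NA1) holds.

On the other hand, the integrand $n1_{[0,1]\setminus N}$ earns $n(t\wedge\tau)$. So $S$ violates frictionless (NA1) on every enlargement. There is no dominating consistent price system either, because $t\wedge\tau\wedge T$ would be a $Q$-martingale.
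\end{ex}

The process $S$ is bounded. So the example also shows that the passage from simple to general strategies in \cite[Corollary~1.4]{IP15} is not valid in the presence of jumps.

\section{Existence of supermartingale densities}\label{sec:densities}

We use three classical results.
\begin{enumerate}
\item[(A)] A convex set $\mathcal X\subseteq L^0_+$ is bounded in probability if and only if $\sup_{g\in\mathcal X}E(Yg)<\infty$ for some strictly positive $Y$. See \cite{Yan80} and \cite[Lemma~3.2]{IP15}.
\item[(B)] Let $\pi$ be a sublinear function on a real vector space. Let $q\le\pi$ be additive and positively homogeneous on a convex cone. Then there is a linear $\Lambda\le\pi$ with $\Lambda\ge q$ on that cone \cite{MO53}.
\item[(C)] A positive linear functional $\mu$ on $L^\infty$ has a largest countably additive minorant, its \emph{regular part}. There are events $B_n$, increasing to $\Omega$ almost surely, such that $\mu$ agrees with its regular part on $B_n$ \cite{YH52}.
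\end{enumerate}

Let $\mathcal E$ be the vector space of simple portfolios, where indistinguishable processes are identified. We need two convex cones in $\mathcal E$. The cone $\mathcal P_1$ consists of the finite sums $\sum_j\xi_j1_{[\tau_j,\infty)}$ with $\xi_j\in K_{\tau_j}$. The cone $\mathcal P_2$ consists of the $V$ with $V_t\in K_t$ for all $t$. A constant vector is regarded as a constant process.

\begin{lem}\label{lem:functional}
For every $Y\in\D$ there is a linear functional $\Lambda$ on $\mathcal E$ that is nonnegative on $\mathcal P_1+\mathcal P_2$ and satisfies $\Lambda(e_0)\le1$, as well as
\[
 \Lambda(ge_01_{[t,\infty)})\ge E(Yg)\qquad\text{for all }t\ge0\text{ and }g\in L^\infty_+(\F_t).
\]
\end{lem}

\begin{proof}
Define $\pi(V)=\inf\{c\in\R:ce_0-V\in\mathcal P_1+\mathcal P_2\}$. If all components of $V$ are at most $b$, with $b\geq 0$, then $b(1,\dots,1)-V\in\mathcal P_2$. Since $\Gamma_0$ is bounded and deterministic, $ce_0-b(1,\dots,1)\in K_0$ for large $c$. So $\pi(V)<\infty$. If $ce_0\in\mathcal P_1+\mathcal P_2$, then $ce_0\in K_0$ and hence $c\ge0$. So $\pi(0)=0$, and $\pi$ is finite and sublinear.

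Consider the cone of simple portfolios $\gamma e_0$, where $\gamma$ is a nonnegative increasing scalar process, and set $q(\gamma e_0)=E(Y\gamma_\infty)$. We claim that $q\le\pi$. Suppose that
\[
 ce_0-\gamma e_0=V^1+V^2,\qquad V^1\in\mathcal P_1,\quad V^2\in\mathcal P_2 .
\]
Then $V=ce_0-V^1=V^2+\gamma e_0$ is admissible from time $0$, and $ce_0-V_0\in K_0$. In particular $c\ge0$. Let $\tau$ be the maximum of all stopping times involved. Then $V_\tau-\gamma_\infty e_0\in K_\tau$, so at time $\tau$ we may exchange $V_\tau$ for $\gamma_\infty e_0$. Hence $\gamma_\infty\in c'\C$ for every $c'>c$, and $E(Y\gamma_\infty)\le c$. This proves the claim.

Now apply (B). The inequality $\Lambda\le\pi$ gives $\Lambda(e_0)\le1$, and $\Lambda(-V)\le0$ for $V\in\mathcal P_1+\mathcal P_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $Z$ be a supermartingale density. If $g\in\C$ is covered by $V$, then $E(Z^0_\infty g)\le V_0\cdot Z_0\le e_0\cdot Z_0=1$. So (NA1) holds by (A). The components of $Z$ are supermartingales, because the unit vectors are admissible. Since $Z^0_\infty>0$, we have $\inf_tZ^0_t>0$. Hence the price of $Z$ is a semimartingale in $\Gamma$.

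Conversely, assume (NA1). By (A) there is a strictly positive $Y\in\D$. Fix any such $Y$, and let $\Lambda$ be as in Lemma \ref{lem:functional}. For $t\ge0$ define
\[
 \mu_t(\xi)=\Lambda(\xi1_{[t,\infty)}),\qquad \xi\in L^\infty(\F_t;\R^{1+d}).
\]
Then $\mu_t(\xi)\ge0$ whenever $\xi\in K_t$. In particular all components of $\mu_t$ are positive. Let $Z(t)\in L^1(\F_t;\R^{1+d}_+)$ be the density of the regular part of $\mu_t$. By (C) there are $B^t_n\in\F_t$, increasing to $\Omega$, with
\[
 \mu_t(\xi1_{B^t_n})=E(\xi\cdot Z(t)1_{B^t_n})\qquad\text{for all }\xi .
\]
Take $\xi=v1_B$, with $v\in\Q^{1+d}$ and $B\subseteq\{v\in K_t\}$. The rational points are dense in $K_t$, so we obtain $Z(t)\in G_t$. The maximality of the regular part gives $Z^0(t)\ge E(Y|\F_t)$. Also, $Z^0(0)\le1$.

Let $V$ be admissible from time $r$, let $r\le s<t$, and let $B\in\F_s$. We have
\[
 1_B\big(V_s1_{[s,\infty)}-V_t1_{[t,\infty)}\big)=\sum_{s<\theta\le t}1_B(V_{\theta-}-V_\theta)1_{[\theta,\infty)}+1_BV1_{[s,t)}\in\mathcal P_1+\mathcal P_2 .
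\]
Therefore $\mu_s(1_BV_s)\ge\mu_t(1_BV_t)$. Replace $B$ by $B\cap B^s_n$. Since $V_t\in K_t$, the right-hand side can only decrease if we further restrict to $B^t_m$. This yields
\[
 E\big(1_{B\cap B^s_n}V_s\cdot Z(s)\big)\ge E\big(1_{B\cap B^s_n\cap B^t_m}V_t\cdot Z(t)\big).
\]
Letting $m$ and $n$ tend to infinity, we see that $(V_t\cdot Z(t))_{t\ge r}$ is a nonnegative supermartingale.

In particular the components of $Z(\cdot)$ are supermartingales. Their right limits along the rationals define a c\`adl\`ag process $Z$. As $V$ and $\Gamma$ are right-continuous, $V\cdot Z$ is a supermartingale on $[r,\infty)$, and $Z_t\in G_t$ for all $t$. Finally $Z^0_0\le1$ and $Z^0_\infty\ge Y$. So $Z/Z^0_0$ has all required properties.
\end{proof}

For continuous $\Gamma$ we can describe supermartingale densities by their drift. For $v\in\Q^{1+d}$ and $r\in\Q_+$ we define the \emph{test portfolio}
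\[
 V^{v,r}=v1_{[r,\rho)},\qquad \rho=\inf\{t\ge r:v\notin\operatorname{int}K_t\}\wedge(r+1).
\]
By continuity we have $v\in K_\rho$ on $\{\rho>r\}$. So $V^{v,r}$ is admissible from time $r$.

\begin{lem}\label{lem:drift}
Let $\Gamma$ be continuous. Here $\F_0$ need not be trivial. Let $Z$ be a c\`adl\`ag process with $Z_t\in G_t$ whose components are supermartingales. Write $Z=N-A$, where $N$ is a local martingale and $A$ is predictable and componentwise increasing, with $A_0=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $V\cdot Z$ is a supermartingale on $[r,\infty)$ for all $r$ and all $V$ admissible from time $r$.
\item[(b)] The same holds for all test portfolios.
\item[(c)] $dA=(1,k)\,d\alpha$, where $\alpha=A^0$ and $k$ is a predictable process with $k_t\in\Gamma_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (a) implies (b). Assume (b), and fix $v$ and $r$. The process $\ell_t=\min_{p\in\Gamma_t}v\cdot(1,p)$ is continuous, and $v\in\operatorname{int}K_t$ if and only if $\ell_t>0$. On $\{\ell_r>0\}$ the times
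\[
 \rho_n=\inf\{t\ge r:\ell_t\le1/n\}\wedge(r+1-1/n)
\]
are smaller than $\rho$ and increase to $\rho$. On this event, $v\cdot Z$ stopped at $\rho_n$ is a supermartingale on $[r,\infty)$. By uniqueness of the Doob-Meyer decomposition, $v\cdot A$ increases on $[r,\rho)$. Every $t>0$ with $\ell_t>0$ lies in $(r,\rho)$ for some rational $r$. So $v\cdot dA\ge0$ on $\{t:v\in\operatorname{int}K_t\}$.

Let $a$ be a predictable density of $A$ with respect to $\sum_iA^i$. We have shown that almost everywhere $v\cdot a_t\ge0$ for all rational $v\in\operatorname{int}K_t$. Hence $a_t\in G_t\setminus\{0\}$, which gives (c).

Assume (c), and let $V$ be admissible from time $r$. On $(r,\infty)$ we have
\[
 d(V\cdot Z)=V_-\cdot dN-V_-\cdot(1,k)\,d\alpha+Z\cdot dV .
\]
The last two terms are nonpositive, because $V_{t-}\in K_t$ and $V_{t-}-V_t\in K_t$. So $V\cdot Z$ is a nonnegative local supermartingale that is integrable at time $r$. Hence it is a supermartingale.
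\end{proof}

We say that $Z$ loses mass $d\alpha$ at the price $k$. Recall that $A_\infty$ is integrable.

\section{Construction of dominating consistent price systems}\label{sec:dominating}

F\"ollmer's construction turns the lost mass into the law of a killing time. It needs regularity assumptions on $\Omega$, which we avoid by mixing stopped measures.

\begin{proof}[Proof of Theorem \ref{thm:dominating}]
Assume (NA1). Let $Z=N-A$ be a supermartingale density with price $M$, and let $k$ and $\alpha$ be as in Lemma \ref{lem:drift}. Set $\sigma_n=\inf\{t:|Z_t|>|Z_0|+n\}$. The stopped process $Z^{\sigma_n}$ is of class (D), so $N^{\sigma_n}$ is a uniformly integrable martingale. Since $Z$ converges, almost surely $\sigma_n=\infty$ for large $n$. Define $Q_n$ on $\overline\Omega$ by
\[
 E_{Q_n}(F)=E\Big(\int_0^{\sigma_n}F(\cdot,t,k_t)\,d\alpha_t+Z^0_{\sigma_n}F\big(\cdot,\sigma_n,M_{\sigma_n}1_{\{\sigma_n<\infty\}}\big)\Big).
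\]
Its total mass is $E(N^0_{\sigma_n})=1$. Let $Q=\sum_{n\ge1}2^{-n}Q_n$. On $\{T=\infty\}$ this measure has the strictly positive density $Z^0_\infty\sum_n2^{-n}1_{\{\sigma_n=\infty\}}$ with respect to $\overline P$. So $Q\gg\overline P$, and the marginal of $Q$ on $\Omega$ is absolutely continuous.

Set $\overline M_t=M_t1_{\{t<T\}}+x1_{\{t\ge T\}}$. Then $\overline M_t\in\Gamma_t$ for $t\le T$, and $\overline M_\infty=M_\infty$ on $\{T=\infty\}$. For $B\in\F_t$ we have
\begin{align*}
 E_{Q_n}\big(1_{B\cap\{T>t\}}(1,\overline M_\infty)\big)&=E\big(1_{B\cap\{\sigma_n>t\}}(A_{\sigma_n}-A_t+Z_{\sigma_n})\big)\\
 &=E\big(1_{B\cap\{\sigma_n>t\}}Z^0_t\,(1,M_t)\big).
\end{align*}
The first coordinate identifies the restriction of $Q_n$ to such events. The other coordinates then show that the conditional expectation of $\overline M_\infty$ at time $t$ is $M_t$ on $\{T>t\}$. On $\{T\le t\}$ it is $x$. So $\overline M$ is a martingale under every $Q_n$, and under $Q$. By right-continuity of $\overline M$, this remains true in the right-continuous filtration.

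Conversely, let $(Q,\overline M)$ be a dominating consistent price system, and let $g\in\C$ be covered by $V$. Since $\overline M_t\in\Gamma_t$ for $t\le T$, we have $Q$-almost surely
\[
 0\le V_{t\wedge T}\cdot(1,\overline M_t)\le1+\sum_{i=1}^d\int_0^tV^i_{s-}\,d\overline M^i_s .
\]
The right-hand side is a nonnegative $Q$-martingale. Fatou's lemma gives $E_Q(g1_{\{T=\infty\}})\le1$. Since $\overline P\ll Q$ and $\overline P(T=\infty)=1$, the set $\C$ is bounded in $P$-probability.
\end{proof}

\section{Construction of consistent local martingale systems}\label{sec:local}

Throughout this section the market is a continuous bid-ask market. If $Z$ is a supermartingale density, then $M$, $k$ and $\alpha$ denote the objects associated with it, and we set
\[
 \kappa=\int_0^\cdot\frac{d\alpha}{Z^0_-}.
\]
We have $\kappa_\infty<\infty$, because $\inf_tZ^0_t>0$. We also have $\Delta\kappa<1$, because $Z^0_--\Delta\alpha$ is the predictable projection of the strictly positive process $Z^0$.

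The idea is to keep the mass that $Z$ loses. We hold it at the constant price $k$, and multiply it by a local martingale that reaches zero before the bid or the ask reaches $k$. This requires $k$ to lie in the open spread, which is impossible for a stock whose spread vanishes. For such stocks the retained mass has to follow the price $M$.

We repeatedly use that, for a semimartingale $X$ and a predictable process $D$ of finite variation,
\begin{equation}\label{eq:ibp}
 d(DX)=D\,dX+X_-\,dD ;
\end{equation}
see \cite[Proposition~I.4.49]{JS03}. We write $\mathcal E(\cdot)$ for the stochastic exponential.

\subsection{Three auxiliary results}

The \emph{type} of a supermartingale density at time $t$ is the set
\[
 J_t=\{i\in\{1,\dots,d\}:k^i_t\ne M^i_{t-}\}.
\]
We call the density \emph{open} if $\bid^i_t<k^i_t<\ask^i_t$ for all $i\in J_t$. This is required for $P\otimes d\alpha$-almost all $(\omega,t)$. By setting $k=M_-$ on the exceptional set, we may assume that it holds everywhere.

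\begin{lem}\label{lem:open}
For every supermartingale density $Z$ and every $\varepsilon>0$, there is an open supermartingale density $Z'$ with $Z'_0=Z_0$ and $Z'^0\ge e^{-\varepsilon}Z^0$.
\end{lem}

\begin{proof}
Let $\theta=\varepsilon\int_0^\cdot(1+\kappa)^{-2}d\kappa$ and $D=1/\mathcal E(\theta)$. Then $\theta\le\varepsilon$, so $e^{-\varepsilon}\le D\le1$. Also, $dD=-D\,d\theta$. By \eqref{eq:ibp}, the increasing part of $Z'=DZ$ is given by
\[
 dA'=D\big((1,k)+\varepsilon(1+\kappa)^{-2}(1,M_-)\big)\,d\alpha .
\]
So $Z'$ has the same price as $Z$, and $k'$ is a strict convex combination of $k$ and $M_-$. Both points lie in $\Gamma_t$, because $\Gamma$ is continuous. In each coordinate, either they coincide or $k'$ lies in the open spread. By Lemma \ref{lem:drift}, $Z'$ is a supermartingale density.
\end{proof}

In the next two lemmas $W$ is a one-dimensional Brownian motion in the given filtration. A \emph{$W$-integral} is a process $\int_0^\cdot h\,dW$, where $h$ is predictable and locally square integrable.

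\begin{lem}\label{lem:extinction}
Let $(\delta_t)_{t\ge r}$ be continuous and adapted, with $\delta_t\le1-(t-r)$. Set
\[
 \sigma=\inf\{t\ge r:\delta_t\le\delta_r/2\},\qquad\rho=\inf\{t\ge r:\delta_t\le0\}.
\]
There is a nonnegative process $\ell$ such that $\ell-1$ is a $W$-integral, $\ell=1$ on $[0,\sigma]$, and $\ell=0$ on $[\rho,\infty)$ whenever $\delta_r>0$.
\end{lem}

\begin{proof}
Let $\sigma_n=\inf\{t\ge r:\delta_t\le2^{-n}\delta_r\}$ for $n\ge1$. On $\{\delta_r\le0\}$ all these times equal $r$. On $\{\delta_r>0\}$ they increase strictly to $\rho\le r+1$. Choose constants $c_n$ with
\[
 P\big(\delta_r>0,\ c_n^2(\sigma_{n+1}-\sigma_n)<1\big)\le2^{-n},
\]
and set $h=\sum_nc_n1_{(\sigma_n,\sigma_{n+1}]}$. On $\{\delta_r>0\}$, the integral $\int_0^th^2ds$ is finite for $t<\rho$. By the Borel-Cantelli lemma it tends to infinity as $t\uparrow\rho$. On this event $1+\int h\,dW$ therefore hits zero strictly before $\rho$. Let $\ell$ be this process, stopped at its first zero.
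\end{proof}

\begin{lem}\label{lem:series}
Let $L^1,L^2,\dots$ be $W$-integrals with $L^j_t\ge-a_j$ for all $t$. Assume that the $a_j$ are nonnegative random variables with $\sum_ja_j<\infty$. Then $\sum_jL^j$ converges in probability, uniformly on $[0,\infty)$, to a $W$-integral.
\end{lem}

\begin{proof}
Let $R=\sum_{j=n}^{n'}L^j$ and $0<b<c$. The process $R$ can reach $-b$ only on $\{\sum_{j\ge n}a_j\ge b\}$. If we stop it at $-b$ and add $b$, we obtain a nonnegative local martingale that starts at $b$. Hence
\[
 P\Big(\sup_t|R_t|>c\Big)\le P\Big(\sum_{j\ge n}a_j\ge b\Big)+\frac bc .
\]
So the partial sums are uniformly Cauchy in probability. Since they are continuous local martingales, the brackets $\langle R\rangle_\infty$ also tend to zero in probability as $n\to\infty$. Thus the integrands converge in $L^2(dt)$ in probability.
\end{proof}

\subsection{Removing one type}

\begin{prop}\label{prop:step}
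Let $Z$ be an open supermartingale density, and let $J\subseteq\{1,\dots,d\}$. Extend the space by an independent one-dimensional Brownian motion $W$. On the extension there is an open supermartingale density $Z'$ such that
\begin{enumerate}
\item $Z'_0=Z_0$ and $Z'^0\ge Z^0$;
\item $d\alpha'\ll1_{\{J_t\ne J\}}\,d\alpha$, and $J'_t=J_t$ almost everywhere for $P\otimes d\alpha'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be the predictable set $\{(\omega,t):t>0,\ J_t=J\}$. We use the convention $k^0=1$. Local martingales of the original filtration remain local martingales on the extension, and their covariation with $W$ vanishes.

\emph{Step 1: a partition of $H$.} Enumerate all pairs $(r_j,I_j)$, where $r_j\in\Q_+$ and $I_j=\prod_{i\in J}[a^i_j,b^i_j]$ is a box with rational corners. For $t\ge r_j$ set
\[
 \delta^j_t=1\wedge\min_{i\in J}\big((a^i_j-\bid^i_t)\wedge(\ask^i_t-b^i_j)\big)-(t-r_j),
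\]
where $\min\emptyset=\infty$. Let $\sigma_j$, $\rho_j$ and $\ell^j$ be given by Lemma \ref{lem:extinction}. Note that $\sigma_j=r_j$ unless $\delta^j_{r_j}>0$.

The predictable sets
\[
 H\cap(r_j,\sigma_j]\cap\{(k^i)_{i\in J}\in I_j\}
\]
cover $H$. Indeed, if $(\omega,t)\in H$, then there is a rational box that contains $(k^i_t)_{i\in J}$ and lies in the product of the open spreads at time $t$. By continuity of the quotes, $t\in(r_j,\sigma_j]$ for this box and every rational $r_j<t$ close enough to $t$. Removing from each set all earlier ones, we obtain a predictable partition $(H_j)$ of $H$.

\emph{Step 2: the retained mass.} Let $B=\mathcal E(-\int1_H\,d\kappa)$. This process is predictable, decreasing and strictly positive, and
\begin{equation}\label{eq:B}
 -dB=B_-1_H\frac{d\alpha}{Z^0_-},\qquad d\Big(\frac1B\Big)=\frac{1_H}{B}\,\frac{d\alpha}{Z^0_-}.
\end{equation}
For $i\in\{0\}\cup J$ define
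\[
 m^i_j=-\int_0^\cdot1_{H_j}k^i\,dB,\qquad m^i=\sum_jm^i_j,\qquad p^i=\sum_jm^i_j\ell^j .
\]
By \eqref{eq:B} we have $m^i_\infty\le A^i_\infty/\inf_tZ^0_t<\infty$. The process $m^i_j$ is constant after $\sigma_j$, and $\ell^j=1$ up to $\sigma_j$. Hence
\[
 m^i_j\ell^j=m^i_j+m^i_j(\sigma_j)(\ell^j-1).
\]
The last term is a $W$-integral that is bounded from below by $-m^i_j(\sigma_j)$. By Lemma \ref{lem:series}, the nonnegative series $p^i$ converges uniformly along a subsequence of its partial sums, and
\begin{equation}\label{eq:p}
 p^i=m^i+L^i\qquad\text{for a $W$-integral }L^i .
\end{equation}
In particular $p^i$ is predictable and c\`adl\`ag, and it can only jump on $H$.

The $j$-th term of $p^i_t$ vanishes unless $r_j<t<\rho_j$. For such $t$ and for $i\in J$ we have $[a^i_j,b^i_j]\subseteq[\bid^i_t,\ask^i_t]$. Since $a^i_jm^0_j\le m^i_j\le b^i_jm^0_j$, it follows that
\begin{equation}\label{eq:pbounds}
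 \bid^ip^0\le p^i\le\ask^ip^0,\qquad i\in J .
\end{equation}

Now let $\tilde Z=Z/B$, and define
\[
 Z'^i=\begin{cases}Z^i+p^i\tilde Z^0,&i\in\{0\}\cup J,\\ Z^i+p^0\tilde Z^i,&i\in\{1,\dots,d\}\setminus J.\end{cases}
\]
Then (1) holds. The price of $Z'$ is
\begin{equation}\label{eq:newprice}
 M'^i=\frac{BM^i+p^i}{B+p^0}\quad(i\in J),\qquad M'^i=M^i\quad(i\notin J).
\end{equation}
By \eqref{eq:pbounds} it lies in the spread, so $Z'_t\in G_t$.

\emph{Step 3: the drift.} We write $dX\simeq dX'$ if $X-X'$ is a local martingale. For $i\notin J$, including $i=0$, we have $k^i=Z^i_-/Z^0_-$ on $H$. So \eqref{eq:ibp} and \eqref{eq:B} give
\[
 d\tilde Z^i\simeq-\frac{k^i}{B}\,d\alpha+\frac{1_H}{B}\,\frac{Z^i_-}{Z^0_-}\,d\alpha=-1_{H^c}\frac{k^i}{B}\,d\alpha,\qquad i\notin J .
\]
From \eqref{eq:B} we also get
\[
 \tilde Z^0_-\,dm^i=1_Hk^i\,d\alpha\quad(i\in\{0\}\cup J),\qquad\tilde Z^i_-\,dm^0=1_Hk^i\,d\alpha\quad(i\notin J).
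\]
The covariation of $\tilde Z$ with a $W$-integral vanishes. Hence \eqref{eq:ibp} and \eqref{eq:p} yield
\[
 d(p^i\tilde Z^l)\simeq p^i\,d\tilde Z^l+\tilde Z^l_-\,dm^i
\]
for all indices $i$ and $l$ that occur. When we add $dZ^i\simeq-k^id\alpha$, the terms on $H$ cancel, and we find
\[
 dZ'^i\simeq\begin{cases}-1_{H^c}\big(k^i+p^i/B\big)\,d\alpha,&i\in\{0\}\cup J,\\ -1_{H^c}\,k^i\big(1+p^0/B\big)\,d\alpha,&i\in\{1,\dots,d\}\setminus J.\end{cases}
\]
So the components of $Z'$ are nonnegative local supermartingales, and therefore supermartingales. Their increasing part is $(1,k')\,d\alpha'$, where $d\alpha'=1_{H^c}(1+p^0/B)\,d\alpha$ and
\[
 k'^i=\frac{Bk^i+p^i}{B+p^0}\quad(i\in J),\qquad k'^i=k^i\quad(i\notin J).
\]
By \eqref{eq:pbounds} we have $k'\in\Gamma$, and $k'^i$ lies in the open spread whenever $k^i$ does. Lemma \ref{lem:drift} shows that $Z'$ is a supermartingale density.

Outside $H$, neither $B$ nor $p^i$ jumps. There \eqref{eq:newprice} gives
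\[
 k'^i-M'^i_-=\frac{B}{B+p^0}\,(k^i-M^i_-),\qquad i\in J .
\]
For $i\notin J$ the difference $k^i-M^i_-$ is unchanged. So the type is unchanged outside $H$. This proves (2), and also that $Z'$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the last assertion. Given $Z$ and $\varepsilon$, apply Lemma \ref{lem:open}. Then apply Proposition \ref{prop:step} once for each of the $2^d$ subsets of $\{1,\dots,d\}$, each time with a new Brownian motion. Every step removes one type and creates no new one. The final density $\hat Z$ therefore has no increasing part, and is a local martingale. It satisfies $\hat Z_0=Z_0$ and $\hat Z^0\ge e^{-\varepsilon}Z^0$. Together with Theorem \ref{thm:density}, this shows that (i) implies (ii).

Assume (ii), let $Z$ be the system, and let $M$ be its price. If $X=x+\int H\,dM$ is nonnegative, then integration by parts shows that $Z^0X$ is a nonnegative stochastic integral of the local martingale $Z$. So it is a supermartingale; see for example \cite{Kar12,TS14}. Consequently $X$ converges, and
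\begin{equation}\label{eq:deflate}
 E(Z^0_\infty X_\infty)\le x .
\end{equation}
Since $Z^0_\infty>0$, we obtain (iii).

Finally, let $M$ be any semimartingale in the spread, and let $g\in\C$ be covered by $V$. Then
\begin{equation}\label{eq:dominate}
 1+\sum_{i=1}^d\int_0^tV^i_{s-}\,dM^i_s\ge V_t\cdot(1,M_t)\ge0 ,
\end{equation}
and the terminal value of the left-hand side is at least $g$. So (iii) implies (i).
\end{proof}

\begin{rmk}\label{rmk:one}
If $d=1$ and the filtration already carries a Brownian motion $W$, then no extension is needed, even if $W$ drives the prices. Start with an open density, and divide it by the process $B$ that belongs to $J=\emptyset$. By the first formula of Step 3, this gives a density $Z=N-A$ with $\bid<k<\ask$ almost everywhere for $P\otimes d\alpha$. Take $H_j$ and $\ell^j$ as in Step 1 for $J=\{1\}$, and set $A_j=\int1_{H_j}dA$. Then
\[
 Z+\sum_jA_j\ell^j=N+\sum_jA_j(\sigma_j)(\ell^j-1).
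\]
The left-hand side lies in $G$, as in \eqref{eq:pbounds}. The right-hand side is a local martingale, by Lemma \ref{lem:series}.
\end{rmk}

\subsection{Superhedging and utility maximization}

We use two more published results. By the bipolar theorem \cite{BS99}, a nonnegative $f$ lies in $\overline\C$ if and only if $E(Yf)\le1$ for all $Y\in\D$. Under (NA1), the sets $\overline\C$ and $\D$ therefore satisfy the assumptions of \cite[Theorem~3.1]{KS99}. Let $U^*(y)=\sup_{x>0}(U(x)-xy)$. That theorem states that, if the left-hand side is finite,
\begin{equation}\label{eq:KS}
 \sup_{g\in\overline\C}E(U(xg))=\inf_{y>0,\ Y\in\D}\big(E(U^*(yY))+xy\big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:duality}]
Let $Y\in\D$ and $0<c<1$. Mix $Y$ with a small multiple of a strictly positive element of $\D$, and apply Theorems \ref{thm:density} and \ref{thm:main}. This gives a $Z\in\mathcal Z$ with
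\begin{equation}\label{eq:approx}
 Z^0_\infty\ge cY .
\end{equation}
Conversely, if $Z\in\mathcal Z$, then $E(Z^0_\infty|\F)\in\D$ by \eqref{eq:deflate} and \eqref{eq:dominate}. Hence $\sup_{Z\in\mathcal Z}E(Z^0_\infty f)=\sup_{Y\in\D}E(Yf)$, and the first formula follows from the bipolar theorem.

By \eqref{eq:dominate} we have $u\le u^M$ for all $M\in\mathcal M$. So we may assume that $u(x)<\infty$. Let $g_n\in\C$ converge almost surely to $g$, and let $0<b<1$. Then $(1-b)g_n+b\in\C$. Fatou's lemma and concavity give
\[
 u(x)\ge(1-b)E(U(xg))+bU(x).
\]
Thus $u(x)$ equals the left-hand side of \eqref{eq:KS}.

Let $y>0$ and $Y\in\D$, choose $Z$ as in \eqref{eq:approx}, and let $M$ be its price. For nonnegative $X=x+\int H\,dM$, the monotonicity of $U^*$ implies
\[
 U(X_\infty)\le U^*\Big(\frac ycZ^0_\infty\Big)+\frac ycZ^0_\infty X_\infty\le U^*(yY)+\frac ycZ^0_\infty X_\infty .
\]
By \eqref{eq:deflate} we obtain $u^M(x)\le E(U^*(yY))+xy/c$. Let $c\uparrow1$, and use \eqref{eq:KS}.
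\end{proof}

\section{Relation to filtration enlargements}\label{sec:enlargement}

The motivation of \cite{IP15} was the stability of (NA1) under additional information. Let $(\mathcal H_t)\supseteq(\F_t)$ be a filtration that satisfies the usual conditions. A c\`adl\`ag process $R$, with $R_t>0$ almost surely for all $t$, is a \emph{universal supermartingale density} if $RX$ is an $(\mathcal H_t)$-supermartingale for every nonnegative $(\F_t)$-supermartingale $X$. By \cite[Proposition~5.2]{IP15}, such a process exists for every initial enlargement that satisfies Jacod's criterion \cite{Jac85}.

The insider has more admissible portfolios than the ordinary trader, so it is not obvious that $RZ$ deflates all of them. With jumps this can fail even without frictions \cite{AFK16}. For continuous quotes it holds, because the test portfolios do not depend on the filtration.

\begin{prop}
Let $\Gamma$ be continuous and satisfy (NA1) under $(\F_t)$. Assume that $(\mathcal H_t)$ has a universal supermartingale density. Then the insider has no arbitrage of the first kind on any finite horizon $t$. That is, the liquidation values $\min_{p\in\Gamma_t}V_t\cdot(1,p)$ are bounded in probability, where $V$ runs through the $(\mathcal H_t)$-admissible portfolios with $e_0-V_0\in K_0$.
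\end{prop}

\begin{proof}
Let $Z$ be a supermartingale density under $(\F_t)$, and let $R$ be the universal supermartingale density. Then $RZ$ takes its values in $G$, and its components are $(\mathcal H_t)$-supermartingales.

For a test portfolio, $V^{v,r}\cdot Z$ is a nonnegative $(\F_t)$-supermartingale on $[r,\infty)$. We extend it to $[0,r)$ by conditional expectations. It follows that $V^{v,r}\cdot RZ$ is an $(\mathcal H_t)$-supermartingale on $[r,\infty)$. By Lemma \ref{lem:drift}, applied under $(\mathcal H_t)$, the same is true for every admissible portfolio of the insider. Therefore
\[
 E\Big(R_tZ^0_t\min_{p\in\Gamma_t}V_t\cdot(1,p)\Big)\le E(V_t\cdot R_tZ_t)\le E(R_0).
\]
Since $R_tZ^0_t>0$, the claim follows.
\end{proof}

\end{document}
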